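\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{notation}
 {\begin{list}{}{\setlength{\labelwidth}{4em}\setlength{\labelsep}{1em}%
  \setlength{\leftmargin}{5em}\setlength{\itemsep}{3pt}}}
 {\end{list}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zhat}{\hat{\mathbb{Z}}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Ad}{\operatorname{Ad}}
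\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rz}{\operatorname{rz}}

\begin{document}

\title[Product Separability in Polycyclic Groups]
{On Product Separability in Polycyclic Groups and Three-Manifold Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is product separable if every product of finitely many
finitely generated subgroups is closed in the profinite topology. We
prove that a polycyclic group, or more generally a finitely generated
solvable linear group in characteristic zero, is product separable if
and only if it is virtually abelian. In the fundamental group of a
closed $\Sol$ manifold we show that products of three subgroups are
always closed, while products of four need not be. Together with known
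results, this determines, for every closed orientable $3$-manifold and
every~$n$, whether all products of~$n$ finitely generated subgroups of
its fundamental group are closed. The main ingredient is a failure of
the local-global principle for lattices spanned by powers of an
algebraic unit, which we establish using theorems of Evertse and
Laurent.
\end{abstract}

\maketitle

\section*{Introduction}

A subset of a group is closed in the profinite topology exactly when
membership in it can be tested in finite quotients. Closedness is thus
a local-global principle, and one would like to know for which groups
and which subsets it holds. M.~Hall~\cite{hall} proved it for finitely
generated subgroups of free groups. Ribes and Zalesskii~\cite{rz},
answering a question that came from the theory of finite semigroups,
extended Hall's theorem to products of such subgroups.

\begin{definition}
A group~$G$ has \emph{property~$\RZ_n$} if the set $H_1H_2\cdots H_n$
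is closed in the profinite topology of~$G$ for all finitely generated
subgroups $H_1,\dots,H_n$. It is \emph{product separable} if it has
property~$\RZ_n$ for every~$n$.
\end{definition}

Rosendal~\cite{rosendal} showed that product separability is
equivalent to the finite approximability of all isometric actions of
the group. It is preserved by free products~\cite{coulbois}. It holds
for limit groups and finitely generated Kleinian groups by work of
Minasyan and Mineh~\cite{mm}, and for the groups of Seifert manifolds
with hyperbolic base by work of Mineh~\cite{mineh}.

Polycyclic groups have property~$\RZ_1$ by a theorem of Mal'cev
(see~\cite{segal}). In 1979 Lennox and Wilson~\cite{lw} proved that
they have property~$\RZ_2$, and that the integral Heisenberg group
does not have property~$\RZ_3$. This settles the virtually nilpotent
case, but it leaves the problem of deciding which polycyclic groups
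are product separable, since many of them contain no Heisenberg
subgroup. The simplest examples are the groups $\ZZ^2\rtimes_A\ZZ$
with~$A$ hyperbolic, which are fundamental groups of $\Sol$ manifolds.
As far as we know, the problem was open even for these, and $\Sol$ is
the only one of Thurston's eight geometries not covered by the results
just quoted.

In Section~\ref{section:units} (Theorem~\ref{thm:unit}) we prove that
$\ZZ[\lambda]\rtimes_\lambda\ZZ$ does not have property~$\RZ_{2d}$
when~$\lambda$ is an algebraic unit of degree~$d$ and infinite order.
From this we deduce in Section~\ref{section:solvable}
(Theorem~\ref{thm:solvable}) that a polycyclic group is product
separable if and only if it is virtually abelian, and that the same is
true of finitely generated solvable linear groups in characteristic
zero. Section~\ref{section:sol} (Theorem~\ref{thm:sol}) shows that the
number~$2d$ is optimal for $d=2$, since $\Sol$ groups turn out to have
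property~$\RZ_3$. Section~\ref{section:manifolds}
(Theorem~\ref{thm:manifolds}) contains the resulting classification
for closed orientable $3$-manifolds.

The obstruction is easy to describe. If~$s$ is prime to the order
of~$\lambda$ modulo an integer~$q$, then~$\lambda$ is congruent
modulo~$q$ to a power of~$\lambda^s$. Hence the condition
\[
  \lambda\in\ZZ+\ZZ\lambda^{a_1}+\dots+\ZZ\lambda^{a_{d-1}}
\]
is satisfied modulo~$q$ by the exponents $a_j=js$. In the limit we
obtain a profinite solution for every unit of~$\Zhat$. The work lies
in showing that these solutions cannot be approximated by integer
solutions, whose exponents~$a_j$ may be of completely unrelated sizes.

\begin{remark}
Multiplication by units of~$\Zhat$ was used by Harari and
Voloch~\cite{hv} to construct ad\`elic integral points on an affine
elliptic curve that are not global, and our local solutions are of the
same nature. The treatment of sums of units with coefficients of small
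height in Lemma~\ref{lemma:sums} is a standard application of the
Subspace Theorem; compare Corvaja and Zannier~\cite{cz}.
\end{remark}

\section{Notation and Elementary Properties}
\label{section:notation}

The words \emph{closed} and \emph{closure} always refer to the
profinite topology. The following symbols are used in all sections.

\begin{notation}
\item[$\Zhat$]
the profinite completion of~$\ZZ$. It is torsion-free, and an element
with a nonzero multiple in~$\ZZ$ lies in~$\ZZ$.
\item[$\lambda$]
a nonzero complex number that is not a root of unity.
\item[$M_\lambda$]
the additive group of the ring $\ZZ[\lambda,\lambda^{-1}]$. It
equals~$\ZZ[\lambda]$ when~$\lambda$ is an algebraic unit.
\item[$G_\lambda$]
the group of affine maps $z\mapsto\lambda^az+m$ with $a\in\ZZ$ and
$m\in M_\lambda$. We identify~$M_\lambda$ with the subgroup of
translations.
\item[$t$]
the map $z\mapsto\lambda z$, so that
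$G_\lambda=M_\lambda\rtimes\langle t\rangle$.
\item[$\Hcal$]
the Heisenberg group
$\langle x,y,z\mid yx=xyz,\ z\text{ central}\rangle$.
\item[$\|c\|$]
the largest absolute value of a conjugate of the algebraic number~$c$.
\end{notation}

Since trivial factors are allowed, $\RZ_n$ implies~$\RZ_{n-1}$. We
also need the following well-known facts.

\begin{lemma}
\label{lemma:basic}
\hfill
\begin{itemize}
\item[\upshape(a)]
Property~$\RZ_n$ passes to subgroups.
\item[\upshape(b)]
If a subgroup of finite index in~$G$ has property~$\RZ_n$, then so
does~$G$.
\item[\upshape(c)]
Finitely generated virtually abelian groups are product separable.
\item[\upshape(d)]
If $\pi:G\to Q$ is a surjective homomorphism, then a set $S\subset Q$
is closed if and only if~$\pi^{-1}(S)$ is closed.
\end{itemize}
\end{lemma}
\begin{proof}
Homomorphisms are continuous, and surjective homomorphisms are open.
This gives~(a) and~(d). In~(b) we may assume by~(a) that the
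subgroup~$G_0$ in question is normal. Then $H_1\cdots H_n$ is a finite
union of sets $gK_1\cdots K_n$, where $K_i\subset G_0$ is a conjugate
of the finitely generated group $H_i\cap G_0$. Closed subsets of~$G_0$
are closed in~$G$, which proves~(b). In a finitely generated abelian
group a product of subgroups is a subgroup, and every subgroup is
closed, so~(c) follows from~(b).
\end{proof}

\section{Affine groups and algebraic units}
\label{section:units}

This section treats the groups~$G_\lambda$ that are polycyclic, which
is the essential case of our problem.

\begin{theorem}
\label{thm:unit}
Let~$\lambda$ be an algebraic unit of degree~$d$ that is not a root of
unity. Then there is a product of at most~$2d$ cyclic subgroups
of~$G_\lambda$ that is not closed.
\end{theorem}

The proof depends on two consequences of the Subspace Theorem.

\begin{theorem}
\label{thm:evertse}
\textup{(Evertse)}
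Let $K\subset\CC$ be a number field, let $m\ge1$, and let
$\epsilon>0$. There is a constant $C>0$ such that
\[
  |x_1+\dots+x_m|\ \ge\
  C\cdot\max_i|x_i|\cdot\prod_{i=1}^m|\Norm_{K/\QQ}(x_i)|^{-1}
  \cdot\Bigl(\max_i\|x_i\|\Bigr)^{-\epsilon}
\]
for all $x_1,\dots,x_m\in\Ocal_K$ such that no nonempty subsum of
$x_1+\dots+x_m$ vanishes.
\end{theorem}
\begin{proof}
This is~\cite[Theorem~2]{evertse}, with~$S$ the set of archimedean
places and~$T$ consisting of the place given by $K\subset\CC$.
\end{proof}

\begin{theorem}
\label{thm:laurent}
\textup{(Laurent)}
Let~$\Gamma$ be a finitely generated subgroup of~$(\CC^*)^N$ and
let~$X$ be a Zariski closed subset of~$(\CC^*)^N$. Then $X\cap\Gamma$
is a finite union of cosets of subgroups of~$\Gamma$.
\end{theorem}
\begin{proof}
See~\cite{laurent}.
\end{proof}

We first turn Theorem~\ref{thm:evertse} into an estimate for
determinants. Fix a Galois number field $K\subset\CC$ and a sequence
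of positive real numbers $B=B_n\to\infty$. The other quantities below
may also depend on~$n$. We suppress this index, and all limits are
taken as $n\to\infty$.

A sequence $c\in\Ocal_K$ is called \emph{small} if
$\log\max(1,\|c\|)=o(B)$. Sums and products of small sequences are
small. If~$c$ is small and nonzero, then $|\Norm_{K/\QQ}(c)|\ge1$
shows that $\log|\rho c|=o(B)$ for every $\rho\in\Gal(K/\QQ)$. A
sequence of units $u\in\Ocal_K^*$ is said to have \emph{slope}
$L:\Gal(K/\QQ)\to\RR$ if
\[
  B^{-1}\log|\rho u|\longrightarrow L(\rho)
  \qquad\text{for every $\rho$.}
\]
Every slope satisfies $\sum_\rho L(\rho)=0$, and the quotient of two
sequences of units with the same slope is small.

\begin{lemma}
\label{lemma:sums}
Let $u_1,\dots,u_m$ be sequences of units with distinct slopes
$L_1,\dots,L_m$, and let $c_1,\dots,c_m$ be small and nonzero. Then
$\sum c_iu_i\ne0$ for large~$n$, and for every~$\rho$ we have
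\[
  B^{-1}\log\bigl|\rho(c_1u_1+\dots+c_mu_m)\bigr|
  \longrightarrow\max_iL_i(\rho).
\]
\end{lemma}
\begin{proof}
The case $m=1$ is clear, and we argue by induction on~$m$. By the
inductive hypothesis, no nonempty proper subsum vanishes for
large~$n$. Suppose that the full sum vanishes for infinitely many~$n$.
For those~$n$ we have $c_mu_m=-\sum_{i<m}c_iu_i$, so the inductive
hypothesis gives
\[
  L_m(\rho)=\max_{i<m}L_i(\rho)\ge L_1(\rho)
  \qquad\text{for every $\rho$.}
\]
The values of~$L_m$ and of~$L_1$ both sum to zero, so $L_m=L_1$,
contrary to assumption.

Theorem~\ref{thm:evertse} therefore applies to $x_i=\rho(c_iu_i)$ for
large~$n$. The norms of the~$x_i$ have absolute value $e^{o(B)}$, and
$\|x_i\|=e^{O(B)}$. Letting $\epsilon\to0$, we obtain the required
lower bound. The upper bound is the triangle inequality.
\end{proof}

\begin{lemma}
\label{lemma:det}
Let $\lambda_1,\dots,\lambda_r\in\Ocal_K^*$ be fixed units such that
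$\lambda_i/\lambda_k$ is not a root of unity for $i\ne k$. Let
$a_1,\dots,a_r$ be sequences of integers with $a_j/B\to w_j\in\RR$,
let~$\xi_{ij}$ be small, and consider the matrix
\[
  X=\bigl(\xi_{ij}\lambda_i^{a_j}\bigr)_{1\le i,j\le r}.
\]
Group the columns into clusters according to the value of~$w_j$.
Assume that, for each cluster, all maximal minors of the submatrix
formed by its columns are nonzero. Then $\det X\ne0$ for large~$n$,
and
\[
  B^{-1}\log|\det X|\longrightarrow
  \max_{\sigma\in S_r}\sum_{i=1}^r w_{\sigma(i)}\log|\lambda_i|.
\]
\end{lemma}
\begin{proof}
Let $J_1,\dots,J_k$ be the clusters, and let
$\omega_1<\dots<\omega_k$ be the corresponding values of~$w_j$. For
each~$l$ choose an index $j\in J_l$ and put $b_l=a_j$. The Laplace
expansion along the clusters reads
\begin{equation}
  \label{eqn:laplace}
  \det X=\sum_\pi c_\pi u_\pi,
  \qquad u_\pi=\prod_{i=1}^r\lambda_i^{b_{\pi(i)}}.
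\end{equation}
Here~$\pi$ runs over the maps $\{1,\dots,r\}\to\{1,\dots,k\}$ with
$\#\pi^{-1}(l)=\#J_l$, and
\[
  c_\pi=\pm\prod_{l=1}^k
  \det\bigl(\xi_{ij}\lambda_i^{a_j-b_l}\bigr)_{i\in\pi^{-1}(l),\,j\in J_l}.
\]
Each~$c_\pi$ is small, and it is nonzero by hypothesis. The
unit~$u_\pi$ has slope
\[
  L_\pi(\rho)=\sum_{i=1}^r\omega_{\pi(i)}\log|\rho\lambda_i|.
\]
The asserted limit is $\max_\pi L_\pi(1)$.

Terms of equal slope might cancel, so we look for a map~$\pi_0$ that
attains this maximum and shares its slope with no other~$\pi$. By
Kronecker's theorem the~$r$ functions
$\rho\mapsto\log|\rho\lambda_i|$ are distinct. We may thus choose real
weights~$\theta_\rho$ for which the numbers
\[
  \nu_i=\sum_\rho\theta_\rho\log|\rho\lambda_i|
\]
are distinct. Taking~$\theta_1$ close to~$1$ and the other weights
close to~$0$, we may also arrange that $|\lambda_i|<|\lambda_{i'}|$
implies $\nu_i<\nu_{i'}$. By the rearrangement inequality, the
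quantity
\[
  \sum_\rho\theta_\rho L_\pi(\rho)=\sum_i\omega_{\pi(i)}\nu_i
\]
is maximal for exactly one map~$\pi_0$, namely the one for which
$\pi_0(i)$ is a nondecreasing function of~$\nu_i$. Hence
$L_\pi\ne L_{\pi_0}$ for $\pi\ne\pi_0$. Further,
$|\lambda_i|<|\lambda_{i'}|$ implies $\pi_0(i)\le\pi_0(i')$, so the
same inequality shows that~$\pi_0$ maximizes~$L_\pi(1)$.

Now collect the terms of~\eqref{eqn:laplace} having a given slope into
a single term~$cu$, where~$u$ is one of the units~$u_\pi$ of that
slope and~$c$ is small. After splitting the sequence into finitely
many subsequences, we may assume that each such~$c$ is always zero or
never zero. The term $c_{\pi_0}u_{\pi_0}$ is among the nonzero terms,
and Lemma~\ref{lemma:sums} gives the result.
\end{proof}

The next proposition is the failure of the local-global principle
announced in the introduction.

\begin{proposition}
\label{prop:noapprox}
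Let~$\lambda$ be an algebraic unit of degree $d\ge2$ with conjugates
$\lambda_1,\dots,\lambda_d$, and assume that $\lambda_i/\lambda_k$ is
not a root of unity for $i\ne k$. Put $\bfe=(1,2,\dots,d-1)$ and
\[
  \Sigma=\bigl\{\bfa\in\ZZ^{d-1}:
  \lambda\in\ZZ+\ZZ\lambda^{a_1}+\dots+\ZZ\lambda^{a_{d-1}}\bigr\}.
\]
If $\alpha\in\Zhat$ is not an integer, then~$\alpha\bfe$ is not in the
closure of~$\Sigma$ in~$\Zhat^{d-1}$.
\end{proposition}
\begin{proof}
Let $K=\QQ(\lambda_1,\dots,\lambda_d)$. For $\bfa\in\ZZ^{d-1}$ we put
$a_0=0$ and $a_d=1$, and we form the $d\times(d+1)$ matrix
\[
  A(\bfa)=\bigl(\lambda_i^{a_j}\bigr)_{1\le i\le d,\ 0\le j\le d}.
\]

We claim that every minor of~$A(\bfa)$, of every size, is nonzero for
all~$\bfa\in\ZZ^{d-1}$ in some neighborhood of~$\alpha\bfe$. Fix a
minor, and let $Z\subset\ZZ^{d-1}$ be the set where it vanishes.

First take $\bfa=s\bfe$ and $B=s\to\infty$. The limits of~$a_j/B$ are
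$0,1,\dots,d-1,0$. Each cluster in our minor is thus a single column,
whose entries are nonzero, or the pair of columns $0$ and~$d$, whose
maximal minors are the nonzero numbers $\lambda_k-\lambda_i$. By
Lemma~\ref{lemma:det},
\begin{equation}
  \label{eqn:line}
  s\bfe\notin Z\qquad\text{for all sufficiently large integers $s$.}
\end{equation}

Next, Theorem~\ref{thm:laurent}, applied to the image of the
homomorphism $\bfa\mapsto(\lambda_i^{a_j})_{1\le i\le d,\,1\le j<d}$,
shows that~$Z$ is a finite union of cosets $\bfb+\Lambda$ of
subgroups~$\Lambda$ of~$\ZZ^{d-1}$. Suppose that~$\alpha\bfe$ lies in
the closure $\bfb+\bar\Lambda$ of one of them. If no nonzero multiple
of~$\bfe$ lies in~$\Lambda$, choose a homomorphism
$\phi:\ZZ^{d-1}\to\ZZ$ with $\phi(\Lambda)=0$ and $\phi(\bfe)\ne0$.
Then $\alpha\phi(\bfe)=\phi(\bfb)$, which forces $\alpha\in\ZZ$. If
instead $m\bfe\in\Lambda$ for some $m\ge1$, then every integer
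$s\equiv\alpha\pmod m$ satisfies
\[
  s\bfe-\bfb\in\bar\Lambda\cap\ZZ^{d-1}=\Lambda,
\]
contrary to~\eqref{eqn:line}. This proves the claim.

Now suppose that a sequence of points $\bfa\in\Sigma$ converges
to~$\alpha\bfe$. By the claim we may assume that all minors
of~$A(\bfa)$ are nonzero. Since $\alpha\notin\ZZ$, the numbers
$B=\max_j|a_j|$ tend to infinity. Passing to a subsequence, we may
assume that $a_j/B\to w_j$ for each~$j$. We have $w_0=w_d=0$, and the
set
\[
  J=\{j:w_j\ne0\}\subset\{1,\dots,d-1\}
\]
is nonempty. Let~$J_0$ be its complement in $\{0,\dots,d-1\}$.

By the definition of~$\Sigma$ there are integers~$k_j$ with
\begin{equation}
  \label{eqn:relation}
  \lambda=k_0\lambda^{a_0}+k_1\lambda^{a_1}+\dots+k_{d-1}\lambda^{a_{d-1}}.
\end{equation}
Taking conjugates and using Cramer's rule gives $k_j=D_j/D$. Here~$D$
is the determinant of the first~$d$ columns of~$A(\bfa)$, and~$D_j$ is
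obtained from it by replacing column~$j$ with column~$d$. In
particular, every~$k_j$ is nonzero. If $j\in J_0$, then $w_j=w_d$, so
Lemma~\ref{lemma:det} gives the same limit for $B^{-1}\log|D_j|$ as
for $B^{-1}\log|D|$. Thus~$k_j$ is small for $j\in J_0$.

We rearrange~\eqref{eqn:relation} and put
\begin{equation}
  \label{eqn:xi}
  \xi=\lambda-\sum_{j\in J_0}k_j\lambda^{a_j}
     =\sum_{j\in J}k_j\lambda^{a_j}.
\end{equation}
The first expression shows that~$\xi$ is small. The second shows that
$\xi\ne0$, because the~$k_j$ are nonzero and $D\ne0$ makes
$\lambda^{a_0},\dots,\lambda^{a_{d-1}}$ linearly independent
over~$\QQ$. Let~$\xi_i$ be the image of~$\xi$ under
$\lambda\mapsto\lambda_i$, put $r=1+\#J\le d$, and consider the
$r\times r$ matrix with columns
\[
  (\xi_i)_{1\le i\le r}
  \qquad\text{and}\qquad
  \bigl(\lambda_i^{a_j}\bigr)_{1\le i\le r}\quad(j\in J).
\]
By~\eqref{eqn:xi} this matrix is singular. On the other hand, if we
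give the first column the exponent~$0$, then it forms a cluster by
itself, and its entries are small and nonzero. The maximal minors of
the other clusters are minors of~$A(\bfa)$, so they too are nonzero.
Lemma~\ref{lemma:det} says that the matrix is nonsingular for
large~$n$, which is a contradiction.
\end{proof}

It remains to express Proposition~\ref{prop:noapprox} in terms of
products of subgroups.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
For $k\ge1$ the group~$G_{\lambda^k}$ is a subgroup of~$G_\lambda$,
and a subset that is not closed in~$G_{\lambda^k}$ is not closed
in~$G_\lambda$. We may therefore replace~$\lambda$ by~$\lambda^k$,
which does not increase the degree. Taking~$k$ to be the number of
roots of unity in the Galois closure of~$\QQ(\lambda)$, we may assume
that no quotient of two distinct conjugates of~$\lambda$ is a root of
unity. We have $d\ge2$, since the only rational units are~$\pm1$.

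Choose a unit $\alpha\in\Zhat^*$ other than~$\pm1$. By
Proposition~\ref{prop:noapprox} there is an $N\ge1$ such that no
element of~$\Sigma$ is congruent to~$\alpha\bfe$ modulo~$N$. Fix an
integer $c\equiv\alpha\pmod N$, and put
\[
  T=\langle t^N\rangle,\qquad
  U_j=\ZZ\lambda^{jc}\subset M_\lambda,\qquad
  P=U_0\,T\,U_1\,T\cdots U_{d-1}\,T.
\]
Moving the powers of~$t$ to the right, we find that
\begin{equation}
  \label{eqn:PM}
  P\cap M_\lambda=\bigcup_{\bfa\equiv c\bfe\ (\mathrm{mod}\ N)}
  \bigl(\ZZ+\ZZ\lambda^{a_1}+\dots+\ZZ\lambda^{a_{d-1}}\bigr).
\end{equation}
By the choice of~$N$, the translation $\lambda\in M_\lambda$ is not
in~$P$.

We show that it is in the closure of~$P$. Every normal subgroup of
finite index contains~$qM_\lambda$ for some $q\ge1$. Let~$m$ be the
order of~$\lambda$ in the unit group of the finite ring
$\ZZ[\lambda]/q\ZZ[\lambda]$, and choose a positive integer
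$s\equiv\alpha\pmod{mN}$. Then~$s$ is prime to~$m$, so~$\lambda$ is
congruent modulo~$q$ to a positive power of~$\lambda^s$.
As~$\lambda^s$ is an algebraic integer of degree at most~$d$, it
follows that
\[
  \lambda\in\ZZ+\ZZ\lambda^s+\dots+\ZZ\lambda^{(d-1)s}+qM_\lambda.
\]
Since $s\bfe\equiv c\bfe\pmod N$, formula~\eqref{eqn:PM} shows
that~$P$ meets $\lambda+qM_\lambda$. Hence~$P$ is not closed.
\end{proof}

\section{Polycyclic groups and solvable linear groups}
\label{section:solvable}

We can now classify the product separable groups in a class that
contains all virtually polycyclic groups, the latter being linear
over~$\ZZ$ by the Auslander--Swan theorem (see~\cite{segal}).

\begin{theorem}
\label{thm:solvable}
Let~$G$ be a finitely generated virtually solvable subgroup
of~$\GL_m(k)$, where~$k$ is a field of characteristic zero.
\begin{itemize}
\item[\upshape(a)]
The group~$G$ is product separable if and only if it is virtually
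abelian.
\item[\upshape(b)]
If~$G$ is virtually polycyclic of Hirsch length~$h$ and is not
virtually abelian, then~$G$ does not have property~$\RZ_{2h-2}$.
\end{itemize}
\end{theorem}

Two lemmas reduce the theorem to Theorem~\ref{thm:unit}. Both use
familiar arguments, and we claim no novelty for them.

\begin{lemma}
\label{lemma:subgroups}
Let~$G$ be as in Theorem~$\ref{thm:solvable}$. If~$G$ is not virtually
abelian, then it has a subgroup isomorphic to~$\Hcal$ or to one of the
groups~$G_\lambda$.
\end{lemma}
\begin{proof}
We first note that a nonabelian torsion-free nilpotent group
contains~$\Hcal$. Indeed, take a noncentral element~$x$ of the second
center and an element~$y$ that does not commute with it. The resulting
homomorphism from~$\Hcal$ is injective on the center of~$\Hcal$, and
is therefore injective.

We may assume that~$k$ is algebraically closed. Using the Lie--Kolchin
theorem and passing to a subgroup of finite index, we may assume
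that~$G$ is upper triangular. The diagonal entries then generate a
finitely generated subgroup of~$k^*$, so after passing to a further
subgroup of finite index, they lie in a torsion-free
group~$\Delta\subset k^*$. In particular,~$G$ is torsion-free.

Let~$U$ be the normal subgroup of unipotent elements. It is nilpotent,
and~$G/U$ is abelian. If~$U$ is nonabelian, we are done. Otherwise the
logarithm identifies~$U$ with an additive group of matrices. Let~$V$
be its $k$-span. The operators~$\Ad(g)$ on~$V$ commute with one
another, and their eigenvalues lie in~$\Delta$. If they are all
unipotent, then~$G$ is nilpotent and nonabelian, and again we are
done.

We may thus choose $g\in G$ and $v\in\log U$ such that~$v$ is not
killed by any power of $\Ad(g)-1$. Let the variable~$X$ act
as~$\Ad(g)$. If~$v$ has trivial annihilator in $\QQ[X,X^{-1}]$, put
$w=v$ and let~$\lambda$ be any transcendental number. Otherwise the
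annihilator is generated by a product~$f_0f_1$ of polynomials
in~$\ZZ[X]$, where~$f_0$ is irreducible over~$\QQ$ and
$f_0(0)f_0(1)\ne0$. In this case put $w=f_1v$. Then $w\ne0$ and
$f_0w=0$, so some root of~$f_0$ is an eigenvalue of~$\Ad(g)$. That
root lies in $\Delta\smallsetminus\{1\}$, so the roots of~$f_0$ are
not roots of unity. Let~$\lambda$ be a complex root of~$f_0$.

In both cases the module $\ZZ[X,X^{-1}]w\subset\log U$ is isomorphic
to~$M_\lambda$, with~$X$ acting as~$\lambda$. No nontrivial power
of~$g$ acts trivially on it, so~$g$ and~$\exp(w)$ generate a group
isomorphic to~$G_\lambda$.
\end{proof}

\begin{lemma}
\label{lemma:others}
\hfill
\begin{itemize}
\item[\upshape(a)]
\textup{(Lennox, Wilson~\cite{lw})}
The group~$\Hcal$ does not have property~$\RZ_3$.
\item[\upshape(b)]
If~$\lambda$ is transcendental, then~$G_\lambda$ does not have
property~$\RZ_3$.
\item[\upshape(c)]
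If~$\lambda$ is algebraic and is not a unit, then~$G_\lambda$ does not
have property~$\RZ_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We give an explicit product, since we need it in~(b). Put
\[
  S=\langle x\rangle\langle y\rangle\langle(xy)^6\rangle.
\]
We have $(xy)^c=x^cy^cz^{c(c-1)/2}$ for all $c\in\ZZ$, and this lies
in $\langle x\rangle\langle y\rangle$ only for $c=0$ and $c=1$. Hence
$(xy)^3\notin S$. However, for every $q\ge1$ the Chinese remainder
theorem provides a $c\equiv3\pmod 6$ with $2q\mid c(c-1)$. So~$(xy)^3$
lies in the image of~$S$ in every quotient of order~$q$.

(b) The quotient of~$G_\lambda$ by $(\lambda-1)^2M_\lambda$ is
isomorphic to~$\Hcal$, with~$t$ mapping to~$x$ and the translation
$\tau:z\mapsto z+1$ mapping to~$y$. The inverse image~$H$
of~$\langle x\rangle$ is generated by~$t$ and the translation
by~$(\lambda-1)^2$. The inverse image of~$S$ is
$H\langle\tau\rangle\langle(t\tau)^6\rangle$, and it is not closed by
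Lemma~\ref{lemma:basic}(d).

(c) Let~$d$ be the degree of~$\lambda$, and put
$H=\ZZ+\ZZ\lambda+\dots+\ZZ\lambda^{d-1}$. Let~$q$ be the product of
the leading and constant coefficients of the minimal polynomial
of~$\lambda$ over~$\ZZ$. Then $M_\lambda\subset H[1/q]$, so
$M_\lambda/H$ embeds in $(\ZZ[1/q]/\ZZ)^d$ and satisfies the
descending chain condition on subgroups. It therefore has a smallest
subgroup of finite index. Since~$\lambda$ is not a unit, the
group~$M_\lambda$ is not finitely generated, so $M_\lambda/H$ is
infinite and this smallest subgroup is nonzero. Thus~$H$ is not closed
in~$M_\lambda$, and hence not in~$G_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
If~$G$ is virtually abelian, it is product separable by
Lemma~\ref{lemma:basic}(c). If not, Lemma~\ref{lemma:subgroups} gives
a subgroup isomorphic to~$\Hcal$ or to some~$G_\lambda$. None of these
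groups is product separable, by Lemma~\ref{lemma:others} and
Theorem~\ref{thm:unit}. Now~(a) follows from
Lemma~\ref{lemma:basic}(a).

Suppose in addition that~$G$ is virtually polycyclic. If it
contains~$\Hcal$, then $h\ge3$ and~$\RZ_3$ fails. If it
contains~$G_\lambda$, then~$M_\lambda$ is finitely generated,
so~$\lambda$ is an algebraic unit. Its degree~$d$ satisfies
$d+1\le h$, and~$\RZ_{2d}$ fails. This proves~(b).
\end{proof}

\section{Sol groups and products of three subgroups}
\label{section:sol}

For quadratic units we can find the exact number of factors at which
separability breaks down.

\begin{theorem}
\label{thm:sol}
Let~$G$ be a group with a subgroup of finite index isomorphic to
$\ZZ^2\rtimes_A\ZZ$, where no eigenvalue of $A\in\GL_2(\ZZ)$ has
absolute value~$1$. Then~$G$ has property~$\RZ_3$, but does not have
property~$\RZ_4$.
\end{theorem}

Let $\lambda>1$ be the larger eigenvalue of~$A^2$. It is a unit of
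norm~$1$ in a real quadratic field~$F$, and~$G$ has a subgroup of
finite index isomorphic to~$G_\lambda$. We write $M=M_\lambda$ and
$\hat M=M\otimes\Zhat$. The profinite completion of~$G_\lambda$ is
$\hat M\rtimes\Zhat$, where $\alpha\in\Zhat$ acts through the unit
$\lambda^\alpha\in\hat M$. The trace~$\Tr$, the norm~$\Norm$ and the
conjugation $x\mapsto x'$ of~$F$ extend to $F\otimes\Zhat$, and
$\Norm(\lambda^\alpha)=1$.

The arithmetic input is an instance of the exponential local-global
principle in rank one, for which see Schinzel~\cite{schinzel} and
Bartolome, Bilu and Luca~\cite{bbl}. The form that we require has a
short direct proof.

\begin{lemma}
\label{lemma:trace}
Let $\gamma\in F^*$ and $\alpha\in\Zhat$. If
$\Tr(\gamma\lambda^\alpha)\in\QQ$, then $\alpha\in\ZZ$. In particular,
$\lambda^\alpha\in F$ implies $\alpha\in\ZZ$.
\end{lemma}
\begin{proof}
After scaling, we may assume that $\gamma\in M$ and that
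$r=\Tr(\gamma\lambda^\alpha)$ is an integer. For $n\ge1$ consider the
integer
\[
  q_n=\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}}
  \ge\lambda^{n-1}.
\]
We have $\lambda^{2n}\equiv1\pmod{q_nM}$. Choose an integer
$a\equiv\alpha\pmod{2n}$ with $|a|\le n$. Then~$q_n$ divides the
integer $\Tr(\gamma\lambda^a)-r$, which is~$O(\lambda^{|a|})$. If this
integer is zero, then~$|a|$ is bounded, because
$|\Tr(\gamma\lambda^a)|\to\infty$ as $|a|\to\infty$. If it is nonzero,
then $n-|a|$ is bounded.

In either case~$\alpha$ is congruent modulo~$n$ to an element of a
finite set of integers that does not depend on~$n$. One element of
this set serves for infinitely many of the moduli $n=k!$, and it is
then equal to~$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
By Lemma~\ref{lemma:basic} we may assume that $G=G_\lambda$.
Theorem~\ref{thm:unit} shows that~$\RZ_4$ fails.

Let $H_1,H_2,H_3$ be subgroups of~$G$. If some $H_i\cap M$ has
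rank~$2$, then it contains~$qM$ for some $q\ge1$. In that case
$H_1H_2H_3$ is the inverse image of a product of subgroups of the
virtually cyclic group~$G/qM$, so it is closed. Assume from now on
that no $H_i\cap M$ has rank~$2$. A nontrivial power of~$\lambda$ does
not preserve any subgroup of rank~$1$ in~$M$. Hence each~$H_i$ is
either a cyclic group of translations, or is generated by a dilation
\[
  z\longmapsto\lambda^k(z-c)+c
  \qquad\text{with $k\ne0$ and $c\in F$.}
\]

Let~$g:z\mapsto\lambda^bz+m$ be in the closure of~$H_1H_2H_3$. By
compactness, $g\in\bar H_1\bar H_2\bar H_3$, where the closures are
taken in the profinite completion. The equation $g=h_1h_2h_3$ is
equivalent to $g=h_2h_3(g^{-1}h_1g)$, so we may permute the factors
cyclically, at the cost of conjugating them. We may therefore assume
that the groups of translations come first. Let $U\subset M$ be their
product, and let $\delta_1,\dots,\delta_e$ generate the remaining
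factors, with exponents~$k_i$ and centers~$c_i$. Then
\[
  g=u\,h,\qquad u\in\bar U,\qquad
  h=\delta_1^{\nu_1}\cdots\delta_e^{\nu_e},\qquad\nu_i\in\Zhat,
\]
and $k_1\nu_1+\dots+k_e\nu_e=b$. It suffices to show that~$h$ can be
written in this form with integer exponents, for then
$u\in\bar U\cap M=U$. There is nothing to prove if $e=0$. If $e=1$,
then $k_1\nu_1=b$ gives $\nu_1\in\ZZ$.

Suppose that $e=2$, and put $\alpha=k_1\nu_1$. Comparing translation
parts gives
\[
  m=u+c_1+\lambda^\alpha(c_2-c_1)-\lambda^bc_2.
\]
If $c_1=c_2$, then~$h$ does not depend on~$\alpha$, and we
replace~$\alpha$ by an integer congruent to it modulo~$k_1k_2$. If
$c_1\ne c_2$, choose $\gamma\in F^*$ with $\Tr(\gamma U)=0$, which is
possible because~$U$ is cyclic. Then
$\Tr\bigl(\gamma(c_2-c_1)\lambda^\alpha\bigr)\in\QQ$, so
$\alpha\in\ZZ$ by Lemma~\ref{lemma:trace}. In both cases we obtain
integer exponents $\nu_1=\alpha/k_1$ and $\nu_2=(b-\alpha)/k_2$.

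Finally suppose that $e=3$, so that $U=0$. Put $\alpha=k_1\nu_1$ and
$\beta=\alpha+k_2\nu_2$. The equation $g=h$ becomes
\begin{equation}
  \label{eqn:three}
  x_0=x_1\lambda^\alpha+x_2\lambda^\beta,
\end{equation}
where $x_0=m-c_1+\lambda^bc_3$, $x_1=c_2-c_1$ and $x_2=c_3-c_2$ lie
in~$F$. It is enough to find an integer solution of~\eqref{eqn:three}
that is congruent to~$(\alpha,\beta)$ modulo~$k_1k_2k_3$. If
$x_0x_1x_2\ne0$, then taking the norm of
$x_0-x_1\lambda^\alpha=x_2\lambda^\beta$ yields
\[
  \Tr(x_0'x_1\lambda^\alpha)=\Norm(x_0)+\Norm(x_1)-\Norm(x_2)\in\QQ.
\]
Lemma~\ref{lemma:trace} gives first $\alpha\in\ZZ$ and then
$\beta\in\ZZ$. If exactly one~$x_i$ is zero, then~\eqref{eqn:three}
just says that one of $\lambda^\alpha$, $\lambda^\beta$,
$\lambda^{\alpha-\beta}$ equals a given element of~$F$. The
corresponding exponent is an integer by Lemma~\ref{lemma:trace}, and
the remaining parameter is free, so we may replace it by a congruent
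integer. It is impossible for exactly two of the~$x_i$ to be zero, and
if all three are zero, then every pair of integers is a solution. Thus
$g\in H_1H_2H_3$ in all cases.
\end{proof}

\begin{remark}
The failure of~$\RZ_4$ in Theorem~\ref{thm:sol} is elementary and
explicit. With~$q_n$ as in the proof of Lemma~\ref{lemma:trace}, we
have $\ZZ+\ZZ\lambda^{\pm n}=\ZZ+\ZZ q_n\lambda$, and this
contains~$\lambda$ only for $n=1$. So $\Sigma=\{\pm1\}$, and in the
proof of Theorem~\ref{thm:unit} we may take $N=5$ and $c=2$. The
product
\[
  \ZZ\cdot\langle t^5\rangle\cdot\ZZ\lambda^2\cdot\langle t^5\rangle
\]
is therefore not closed.
\end{remark}

\section{Closed three-manifolds}
\label{section:manifolds}

Theorem~\ref{thm:sol} supplies the missing case in the following
classification. For a group~$G$, let $\rz(G)\in\{0,1,\dots,\infty\}$
be the supremum of the~$n$ for which~$G$ has property~$\RZ_n$, with
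the convention that every group has property~$\RZ_0$.

\begin{theorem}
\label{thm:manifolds}
Let~$Y$ be a closed connected orientable $3$-manifold.
Then~$\rz(\pi_1Y)$ is the minimum of~$\rz(\pi_1Y')$ over the prime
summands~$Y'$ of~$Y$, and
\[
  \rz(\pi_1Y')=
  \begin{cases}
    0&\text{if $Y'$ is not geometric,}\\
    2&\text{if $Y'$ has $\Nil$ geometry,}\\
    3&\text{if $Y'$ has $\Sol$ geometry,}\\
    \infty&\text{if $Y'$ has one of the other six geometries.}
  \end{cases}
\]
In particular, $\pi_1Y$ is product separable if and only if it has
property~$\RZ_4$.
\end{theorem}

All cases other than~$\Sol$ rest on earlier work, which we collect in
one statement.

\begin{theorem}
\label{thm:known}
\hfill
\begin{itemize}
\item[\upshape(a)]
A free product of two groups with property~$\RZ_n$ has
property~$\RZ_n$.
\item[\upshape(b)]
The fundamental group of a closed orientable irreducible $3$-manifold
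has property~$\RZ_1$ if and only if the manifold is geometric.
\item[\upshape(c)]
Finitely generated Kleinian groups are product separable.
\item[\upshape(d)]
A central extension of a closed hyperbolic surface group with
kernel~$\ZZ$ is product separable, provided that it has
property~$\RZ_1$.
\item[\upshape(e)]
Virtually polycyclic groups have property~$\RZ_2$.
\end{itemize}
\end{theorem}
\begin{proof}
Part~(a) is due to Coulbois~\cite{coulbois}, and~(b) is the theorem of
Sun~\cite{sun}, which completes work of many authors. Part~(c) is
proved by Minasyan and Mineh~\cite{mm}. Mineh~\cite{mineh} proves~(d)
with the surface group replaced by any locally quasiconvex hyperbolic
group that has property~$\RZ_1$. Part~(e) is the theorem of Lennox and
Wilson~\cite{lw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
The group~$\pi_1Y$ is the free product of the groups~$\pi_1Y'$, so the
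first assertion follows from Theorem~\ref{thm:known}(a) and
Lemma~\ref{lemma:basic}(a). A prime summand that is not geometric is
irreducible, and Theorem~\ref{thm:known}(b) applies to it.

For geometric summands we use the description of the fundamental
groups in~\cite{scott}, and Lemma~\ref{lemma:basic} allows us to pass
to finite covers. For the geometries $S^3$, $S^2\times\RR$ and~$\RR^3$
the group is virtually abelian. For~$\HH^3$ we use
Theorem~\ref{thm:known}(c). For $\HH^2\times\RR$
and~$\widetilde{\SL}_2$ the group is virtually a central extension of
a closed hyperbolic surface group with kernel~$\ZZ$, and we use
Theorem~\ref{thm:known}(b,d). For~$\Nil$ the group is virtually
polycyclic and contains~$\Hcal$, so the value is~$2$ by
Theorem~\ref{thm:known}(e) and Lemma~\ref{lemma:others}(a). A closed
$\Sol$ manifold is finitely covered by a torus bundle with hyperbolic
monodromy, so the value is~$3$ by Theorem~\ref{thm:sol}.
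\end{proof}

\begin{remark}
We do not know whether the number $2h-2$ in
Theorem~\ref{thm:solvable}(b) can always be replaced by~$4$. Extending
the positive half of Theorem~\ref{thm:sol} to higher rank appears to
be difficult. Let $G=\ZZ^d\rtimes_A\langle t\rangle$ with~$A$
diagonalizable, let $\phi:\ZZ^d\to\ZZ$ be a surjective homomorphism,
and let $v\in\ZZ^d$. Then~$v$ lies in
$\langle t\rangle\ker(\phi)\langle t\rangle$ if and only if the linear
recurrence $\bigl(\phi(A^nv)\bigr)_{n\in\ZZ}$ has a zero, and it lies
in the closure of this product if the recurrence has a zero modulo
every positive integer. Property~$\RZ_3$ for~$G$ would thus imply
Skolem's conjectural local-global principle (see~\cite{bbl}) for all
of these recurrences.
\end{remark}

\end{document}
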